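\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Extinction profiles of logarithmic diffusion]{Extinction profiles of the logarithmic diffusion equation: anisotropic tails and the exact basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $u_t=\Delta\log u$ in $\R^N\times(0,T)$, $N\ge3$, with bounded initial value $u_0\ge0$. For $N=3$ we assume that $u_0-A(x/|x|)|x|^{-2}$ is integrable for an arbitrary angular density $A$. For $N\ge4$ we assume that $u_0$ is a Barenblatt datum up to terms which are integrable or $o(|x|^{-4})$. We prove that the solution is unique, and we give necessary and sufficient conditions for its rescaling to converge in $L^1_{loc}$ and to converge uniformly as $t\to T$. For $N=3$ the limit belongs to a four-parameter family of self-similar profiles, in general not radial, and it is selected by the mass and by the Ricci flow on $S^2$ starting from $A$. The basin of attraction is convex, it is crossed at a sharp threshold, and no extinction rate $(T-t)^a$ with $1<a<N/(N-2)$ occurs when the limit profile is bounded.
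\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem
\begin{equation}\label{eq}
u_t=\Delta\log u\quad\mbox{in }\R^N\times(0,T),\qquad u(x,0)=u_0(x)\quad\mbox{in }\R^N
\end{equation}
is the case $m=0$ of the fast diffusion equation $u_t=\dv(u^{m-1}\nabla u)$. In the plane it is the Ricci flow of the metric $u\,dx^2$. Background can be found in the book \cite{V} of J.L.~Vazquez. For $N\ge3$, which we always assume, the problem was studied by P.~Daskalopoulos and M.~del Pino \cite{DP} and by K.M.~Hui \cite{Hu}. Data with tails of order $|x|^{-2}$ have a finite life span. The model examples are the Barenblatt solutions
\[
B_k(x,t)=\frac{2(N-2)\tau^{\alpha}}{k+\tau^{2/(N-2)}|x|^2},\qquad k>0,\quad \tau=T-t,\quad \alpha=\frac N{N-2}.
\]
The rescaled function
\[
\wt u(y,s)=\tau^{-\alpha}u(x,t),\qquad y=\tau^{1/(N-2)}x,\quad s=-\log\tau,
\]
satisfies
\begin{equation}\label{req}
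\wt u_s=\Delta\log\wt u+\frac1{N-2}\dv(y\wt u),
\end{equation}
and $\wt B_k(y)=2(N-2)/(k+|y|^2)$ is a stationary solution.

K.M.~Hui and S.~Kim \cite{HK} proved that $\wt u$ converges uniformly to some $\wt B_{k_0}$ if $u$ lies between two Barenblatt solutions and either $N=3$, or $N\ge5$ and $u_0-B_{k_0}(\cdot,0)\in L^1$. For $N\ge5$ they also treated maximal solutions with $u_0\le B_{k_0}(\cdot,0)$ when the difference has a radial integrable majorant. The case $0<m<(N-2)/N$ is due to P.~Daskalopoulos and N.~Sesum \cite{DS}, who also showed by an example that their upper bound on the data cannot simply be dropped. Entropy methods give convergence with rates for trapped data \cite{BBDGV}, \cite{BDGV}, including the critical case $N=4$ \cite{BGV}. Non-integrable perturbations were considered in \cite{FVWY}, \cite{FKW}, and other radial profiles in \cite{HSK}. To our knowledge all these convergence results assume an isotropic tail and a pointwise upper bound by a self-similar solution.

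In this paper we remove the pointwise bounds, replace them by conditions which are necessary and sufficient, and allow an arbitrary angular dependence of the tail when $N=3$. The class $X$ of initial values is defined as follows.

If $N=3$, we fix $0\le A\in L^1(S^2)$, $A\not\equiv0$, and put
\[
T=\frac1{8\pi}\int_{S^2}A,\qquad U_0(x)=\frac{A(x/|x|)}{|x|^2},\qquad X=\{0\le u_0\in L^\infty: u_0-U_0\in L^1\}.
\]
If $N\ge4$, we fix $T>0$, $k_0>0$ and a bounded function $g$ with $g(x)=o(|x|^{-4})$ at infinity, and put
\[
U_0(x)=\frac{2(N-2)T}{|x|^2},\qquad X=\{0\le u_0\in L^\infty: u_0-B_{k_0}(\cdot,0)-g\in L^1\}.
\]
We say that $u$ \emph{vanishes at $T$} if $u(x,t)\to0$ as $t\to T$ for almost every $x$.

For $N=3$ new profiles appear. For $b\in\R^3$, $|b|<1$, let
\[
V_{b,0}(y)=\frac{2(1-|b|^2)}{(|y|-b\cdot y)^2}.
\]
We will show that for each $M>0$ there is exactly one stationary solution $V_{b,M}$ of \eqref{req} which is comparable to $(1+|y|^2)^{-1}$ and for which $V_{b,0}-V_{b,M}$ is integrable with integral $M$. One has $V_{0,M}=\wt B_k$ with $k=(M/4\pi^2)^2$. For $b\ne0$ the profile is not radial about any point. Our main results are the following.

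\begin{thm}\label{T1}
Let $N=3$, $u_0\in X$ and $M=\int(U_0-u_0)\,dx$. Then \eqref{eq} has exactly one solution $u$, and it has no solution on a longer time interval. There is a point $b$, $|b|<1$, depending only on $A$, for which the following hold.

\noindent{\rm(1)} $\wt u$ converges in $L^1_{loc}$ as $s\to\infty$ if and only if $u$ vanishes at $T$. In that case $M\ge0$ and the limit is $V_{b,M}$.

\noindent{\rm(2)} The following are equivalent.
\begin{itemize}
\item[(a)] $\wt u$ converges uniformly on $\R^N$ as $s\to\infty$.
\item[(b)] $M>0$, and $\wt u/V_{b,M}\to1$ uniformly on $\R^N$.
\item[(c)] $M>0$, and $\liminf_{t\to T}(T-t)^{-a}\|u(\cdot,t)\|_\infty<\infty$ for some $a>1$.
\item[(d)] There is $v_0\in X$ with $v_0\ge u_0$, $v_0\not\equiv u_0$, whose solution vanishes at $T$.
\end{itemize}
\end{thm}

The point $b$ is determined by the limit of the normalized Ricci flow on $S^2$ starting from the metric $Ag_{S^2}$. Every $b$ occurs, and $b=0$ if $A$ is even.

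\begin{thm}\label{T2}
Let $N\ge4$ and $u_0\in X$. Then all the conclusions of Theorem~\ref{T1} hold with $\wt B_{k_0}$ in place of $V_{b,M}$ and with the conditions on $M$ deleted.
\end{thm}

Let $\cE\subset X$ be the set of data whose solution vanishes at $T$, and let $\cB\subset\cE$ be the set of data for which (a) holds. By (d), $\cE\setminus\cB$ is exactly the set of maximal elements of $\cE$.

\begin{thm}\label{T3}
Let $N\ge3$. The set $\cB$ is convex and $\cE$ is its closure in $X$ for the $L^1$ distance. Let $u_0\in\cB$ and $0\le\varphi\in L^1\cap L^\infty$, $\varphi\not\equiv0$. Then there is $\lambda_*\in(0,\infty)$ such that the solution $u$ with initial value $u_0+\lambda\varphi$ behaves as follows.
\begin{itemize}
\item[(i)] If $0\le\lambda<\lambda_*$, then $\wt u$ converges uniformly in relative error.
\item[(ii)] If $\lambda=\lambda_*$, then $\wt u$ converges in $L^1_{loc}$, but $\|\wt u(\cdot,s)\|_\infty\to\infty$.
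\item[(iii)] If $\lambda>\lambda_*$, then $u$ does not vanish at $T$.
\end{itemize}
\end{thm}

\begin{cor}\label{C}
Every $u_0\in X$ with $u_0\le U_0$ belongs to $\cB$. For each $\e>0$ there is $u_0\in X\setminus\cE$ with $u_0\le(1+\e)U_0$.
\end{cor}

In Sections 4 and 5 we also obtain the global $L^1$ and weighted $L^1$ convergence stated in \cite{HK}, so these results contain Theorems 1.1, 1.2 and 5.1 of that paper. We do not know whether the range $a>1$ in (c) can be enlarged. We do not treat anisotropic tails for $N\ge4$, where constants are linearly unstable for the normalized angular flow.

As in \cite{DS} and \cite{HK} we work with Newtonian potentials, and we identify limits by the method of S.J.~Osher and J.V.~Ralston \cite{OR}. The reduction of homogeneous solutions to a flow on the sphere appears for fast diffusion in \cite{FMTY}. We also use the familiar fact that convex combinations of solutions of a concave parabolic equation, here $\phi_t=\log\Delta\phi$, are subsolutions. The main new step is that this concavity improves the integrability of $\wt u$ enough to make it bounded (Lemma~\ref{convex}).

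Section 2 contains uniqueness and the potential estimates. In Section 3 we characterize the solutions with bounded rescaling. Theorems~\ref{T1} and~\ref{T2} are proved in Sections 4 and 5, and Theorem~\ref{T3} and Corollary~\ref{C} in Section 6.

We end with some definitions. As in \cite{HK}, a \emph{solution} is a positive classical solution with $u(\cdot,t)\to u_0$ in $L^1_{loc}$ as $t\to0$. No condition is imposed at infinity. We write $u(t)=u(\cdot,t)$, $B=B_1$, $\jx=(1+|x|^2)^{1/2}$ and $\tau_j=T-t_j$. We write $f\asymp h$ if $f/h$ lies between two positive constants. We fix a smooth cutoff $0\le\eta\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\eta_R(x)=\eta(x/R)$. The Newtonian potential of $f$ is $\G f=(-\Delta)^{-1}f$. Constants $C,c>0$ may change from line to line.

\section{Preliminary Estimates}

We will use the elementary estimates
\begin{equation}\label{G}
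\|\G f\|_\infty\le C\|f\|_1^{2/N}\|f\|_\infty^{1-2/N},\qquad \|\G f\|_\infty\le C_p(\|f\|_1+\|f\|_p)\quad(p>N/2),
\end{equation}
and
\begin{equation}\label{Bt}
1\le \frac{B(x,t_0)}{B(x,t_1)}\le\Big(\frac{\tau_0}{\tau_1}\Big)^\alpha\qquad\forall t_0\le t_1<T.
\end{equation}
The rescaling preserves integrals, and $\G f(x,t)=\tau\,\G\wt f(y,s)$. Two solutions satisfy the Kato inequality $\partial_t(u-v)_+\le\Delta(\log u-\log v)_+$.

For $0\le u_0\in L^\infty$ and $\e>0$, let $u^\e$ be the global solution with initial value $u_0+\e$ and values in $[\e,\|u_0\|_\infty+\e]$. This is a uniformly parabolic problem. By standard theory $\int(u^\e-v^\e)_+$ is nonincreasing in time, and $u^\e$ decreases as $\e\downarrow0$. Comparison with $\lambda u^\e(x,t/\lambda)$, $\lambda>1$, gives the Aronson--B\'enilan property that $u^\e/t$ is nonincreasing in $t$.

\begin{lem}\label{exist}
Suppose $0\le u_0\in L^\infty$ and $u_0-B(0)=\Delta\xi$ with $\xi\in L^\infty$. Then $u=\lim_{\e\to0}u^\e$ is the only solution of \eqref{eq}, and no solution exists on a longer interval. The function $u/t$ is nonincreasing, $u\asymp B$ on $\R^N\times I$ for each compact $I\subset(0,T)$, and
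\begin{equation}\label{xi}
\Big|\int_t^{t'}\log(u/B)\,d\sigma\Big|\le2\|\xi\|_\infty\qquad\forall\, 0\le t<t'\le T.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Any solution $v$ with $v(0)\le u_0+\e$ satisfies $v\le u^\e$. We argue as in \cite{HP}. Let $Y=\int(v-u^\e)_+\eta_R^{2N}$. Since $(\log v-\log u^\e)_+\le C_\e(v-u^\e)_+^{1-1/N}$, the Kato and H\"older inequalities give $Y'\le CR^{-1}Y^{1-1/N}$. Hence $Y\le(Ct/R)^N$, and we let $R\to\infty$.

In particular $\overline B=\lim B^\e$ is a bounded solution on $(0,T)$ with $\overline B\ge B$. Locally in time $\log(\overline B/B)\le C\jx^2(\overline B-B)$. The Gronwall inequality for $\int(\overline B-B)\jx^{-N-1}$ then gives $\overline B=B$. Since $B^\e/t$ is nonincreasing, $B^\e\downarrow0$ for $t\ge T$.

\emph{Step 2.} The function $\xi^\e=\xi+\int_0^t\log(u^\e/B^\e)$ is continuous and bounded on finite time intervals. It satisfies $\Delta\xi^\e=u^\e-B^\e$, and so $\xi^\e_t=a\Delta\xi^\e$ with $a$ bounded and positive. By the maximum principle $|\xi^\e|\le\|\xi\|_\infty$. Letting $\e\to0$ gives \eqref{xi}. By Step 1 the same bound excludes a positive solution beyond time $T$.

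The monotonicity of $u/t$ gives
\[
t(\log u(t)-1)\le\int_0^t\log u,\qquad \int_t^T\log u\le\tau\log(Tu(t)/t).
\]
With \eqref{xi} and \eqref{Bt} this yields $u\asymp B$ on $\R^N\times I$, so $u$ is a classical solution. Locally $ct\le u\le C$ for small $t$. Hence $u(t)-u_0=\Delta\int_0^t\log u$ tends to $0$ weakly as $t\to0$. Since $u\le u^\e$, also $(u(t)-u_0)_+\to0$ in $L^1_{loc}$. Thus $u(t)\to u_0$ in $L^1_{loc}$.

\emph{Step 3.} Let $v$ be any solution of \eqref{eq}. Fix $\delta\in(0,T)$, and let $\bar v$ be the limit of the approximate solutions starting from $v(\delta)+\e$ at time $\delta$. By Step 1, $v\le\bar v\le u$. Put $\omega=\int_\delta^t\log(\bar v/v)$. Then $\omega\ge0$, $\omega_t\ge0$ and $0\le\Delta\omega=\bar v-v\le u$.

Let $\delta<t_1<t_2<T$. We have $u(t_2)=\Delta\Phi$, where
\[
\Phi=\xi+\int_0^{t_2}\log(u/B)-\int_{t_2}^T\log B\le2\tau_2\log\jx+C.
\]
Since $\omega(t_2)-\Phi$ is superharmonic, the mean of $\omega(t_2)$ over $\{|x|<R\}$ is at most $2\tau_2\log R+C$ for $R\ge1$. Since $\omega(t_2)$ is nonnegative and subharmonic, its value at $x$ is at most $2^N$ times its mean over the ball of radius $2|x|$ about the origin. As $\tau_2$ can be arbitrarily small, $\omega(x,t_1)=o(\log|x|)$ as $|x|\to\infty$.

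Now fix $T'\in(t_1,t_2)$ and a Barenblatt solution $B'$ with extinction time $T'$. For $\delta\le t\le t_1$ put
\[
\Psi=\int_t^{T'}\log B'-\int_t^{t_2}\log\bar v .
\]
Then $\Psi_t=\log(\bar v/B')$ and $\Delta\Psi\le\bar v-B'$. By \eqref{xi}, $\Psi\ge2(t_2-T')\log\jx-C$. Hence for $0<\theta<1$ the function $\omega-\theta\Psi-\theta t$ attains its maximum over $\R^N\times[\delta,t_1]$. At a maximum point with $t>\delta$ we would have $v\ge(1-\theta)\bar v+\theta B'$. By the concavity of the logarithm this gives $\omega_t\le\theta\Psi_t$, a contradiction. So the maximum is attained at $t=\delta$, and letting $\theta\to0$ we get $\omega=0$.

Thus $v=\bar v$, and $v/(t-\delta)$ is nonincreasing for every $\delta>0$. Hence so is $v/t$, and $\log v$ is locally integrable up to $t=0$. The same argument now applies with $\delta=0$ and $\bar v=u$, and it gives $v=u$.
\end{proof}

\begin{lem}\label{class}
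Every $u_0\in X$ satisfies the hypothesis of Lemma~\ref{exist}. If $N=3$ and $X\neq\emptyset$, then $A\in L^{3/2}(S^2)$.
\end{lem}

\begin{proof}
For $N\ge4$ take $\xi=\G(B(0)-u_0)$. Let $N=3$. For $n>0$,
\begin{equation}\label{Mn}
\int(U_0-n^2)_+\,dx=\frac2{3n}\int_{S^2}A^{3/2}.
\end{equation}
The left side is finite when $n^2\ge\|u_0\|_\infty$, so $A\in L^{3/2}$. As $A$ has mean $2T$, there is $\zeta\in W^{2,3/2}(S^2)\subset L^\infty$ with $\Delta_{S^2}\zeta=A-2T$. The function $f=u_0-B(0)-(A-2T)|x|^{-2}$ is integrable, and $\xi=\zeta(x/|x|)-\G f$ satisfies $\Delta\xi=u_0-B(0)\in L^\infty$. The $L^1$ norms of $\xi$ over unit balls are uniformly bounded. Hence $\xi$ is bounded by interior elliptic estimates.
\end{proof}

Solutions with data in $X$ will be called \emph{admissible}. By \eqref{xi}, Lemma~\ref{exist} may be restarted at any time $t_0<T$ from a bounded nonnegative $L^1$ perturbation of the value of an admissible solution. We call these solutions admissible too. Unless a starting time is mentioned it is $0$. For an admissible solution $\|u(t)\|_\infty$ is nonincreasing, and $u(T)=\lim_{t\to T}u(t)$ exists pointwise.

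\begin{lem}\label{pot}
Let $u,v,z$ be admissible and $t<t'<T$.
\begin{itemize}
\item[(i)] $\int(u-v)$ is constant and $\int(u-v)_+$ is nonincreasing in time. The latter holds for any two solutions given by Lemma~\ref{exist}.
\item[(ii)] $\int_t^{t'}\log(u/v)=\G(u-v)(t)-\G(u-v)(t')$.
\item[(iii)] $\int_t^T(\log u-\log v)_+\le\G(u-v)_+(t)$.
\item[(iv)] If $0\le\lambda\le1$ and $\G(u-\lambda v-(1-\lambda)z)\le0$ initially, then this inequality holds for all $t<T$.
\end{itemize}
\end{lem}

\begin{proof}
The contraction in (i) passes to the limit $\e\to0$ by the Fatou lemma, and it can be restarted. Together with local convergence it shows that $u-v$ is continuous in $L^1$ at the initial time. On compact time intervals after that, $|\log(u/v)|\le C\jx^2|u-v|$. Testing the equation with $\eta_R$ then shows that $\int(u-v)$ is constant.

For $u^\e,v^\e$ the two sides of (ii) have the same Laplacian and lie in $L^r$ for large $r$, so they agree. The functions $u^\e-v^\e$ are bounded in $L^1\cap L^\infty$ and converge pointwise. Hence their potentials converge pointwise, and (ii) follows. For (iii), apply (ii) to $v$ and the solution starting from $\max(u,v)(t)$ at time $t$.

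For (iv), let $h=\lambda v^\e+(1-\lambda)z^\e$ and $\Theta=\G(u^\e-h)$. By (ii) for the approximations and by concavity,
\[
\Theta_t=-\log u^\e+\lambda\log v^\e+(1-\lambda)\log z^\e\le\log(h/u^\e)=a\Delta\Theta
\]
with $a$ bounded and positive. Apply the maximum principle and let $\e\to0$.
\end{proof}

By (i), $\cE$ is closed in $X$, and with any datum it contains all smaller data in $X$. Put
\[
Z_u(x,t)=\int_t^T\log u(x,\sigma)\,d\sigma,
\]
which is finite by \eqref{xi}. If $u$ vanishes at $T$, then $\Delta Z_u=-u$. The integrals $\int_t^{t'}\log u$ are locally bounded with bounded Laplacians, so they converge locally uniformly, and $Z_u$ is smooth for $0<t<T$. If both $u$ and $v$ vanish at $T$, then (ii) gives
\begin{equation}\label{Z}
Z_u-Z_v=\G(u-v).
\end{equation}

\begin{lem}\label{point}
Let $u,v$ be admissible solutions starting at $t_0$, and let $\tau\le\tau_0/2$. Then at each point $x$,
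\begin{gather}
u(t)\le e\sup_{T-2\tau\le\sigma\le t}v(\sigma)\,\exp\Big(\frac{\G(u-v)_+(T-2\tau)}\tau\Big),\label{P1}\\
Z_u(t)\le\tau\log(2u(t)).\label{P2}
\end{gather}
If $u\ge cB$ on $[t,T)$, then with $C=C(c,N)$,
\begin{equation}\label{P3}
u(T-\tau/4)\le CB(t)\Big(\frac{e^{Z_u(t)/\tau}}{B(t)}\Big)^{4/3}.
\end{equation}
\end{lem}

\begin{proof}
For $t_0\le t'<t''$ the function $u(\sigma)/(\sigma-t')$ is nonincreasing. Therefore
\[
\int_{t'}^{t''}\log u\ge(t''-t')(\log u(t'')-1).
\]
On $(T-2\tau,t)$ this and Lemma~\ref{pot}(iii) give \eqref{P1}. On $(t,T-\tau/4)$ it gives, together with \eqref{Bt},
\[
Z_u(t)/\tau\ge\tfrac34\log u(T-\tau/4)+\tfrac14\log B(t)-C,
\]
which is \eqref{P3}. Finally $u(\sigma)\le2u(t)$ for $\sigma\ge t$, which gives \eqref{P2}.
\end{proof}

\section{Solutions with bounded rescaling}

We call an admissible solution \emph{regular} if $\wt u$ is bounded. In this section we assume
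\begin{equation}\label{H}
\mbox{there is an admissible solution $u_*$ with $u_*\asymp B$ on }\R^N\times[T/2,T).
\end{equation}
This will be verified in Sections 4 and 5.

\begin{lem}\label{harnack}
Let $u$ be admissible.
\begin{itemize}
\item[(i)] If $u$ starts at $t_0$, then $u\ge cB$ for $\tau\le\tau_0/2$. Here $c$ depends only on $u_*$ and on an upper bound for $\|(u_*-u)_+(t_0)\|_1$.
\item[(ii)] If $(\wt u-\wt u_*)_+$ is bounded in $L^p$ for large $s$ and some $p>N/2$, then $u\asymp B$ for $t\ge T/2$. In particular this holds if $u$ is regular.
\item[(iii)] If $u$ is regular, then $|\log(\wt u/\wt u_*)|\le C\langle y\rangle^{-1/\alpha}$ for $t\ge T/2$.
\end{itemize}
\end{lem}

\begin{proof}
The function $(\wt u_*-\wt u)_+$ is bounded in $L^1\cap L^\infty$. By \eqref{G} and Lemma~\ref{pot}(iii), $Z_u\ge Z_{u_*}-C\tau\ge\tau(\log B-C)$. So (i) follows from \eqref{P2}. Part (ii) follows from (i), \eqref{G}, \eqref{P1} and Lemma~\ref{exist}.

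For (iii), consider the cylinder about $(x,t)$ with radius $\frac12(\tau^{-2/(N-2)}+|x|^2)^{1/2}$ and height $\tau$. On it $u$ and $u_*$ are comparable to $B(x,t)$. After scaling, interior parabolic estimates \cite{LSU} give $|\partial_t\log u|+|\partial_t\log u_*|\le C/\tau$. As $\log(u/u_*)$ is bounded,
\[
c\tau|\log(u/u_*)|^2(x,t)\le\int_t^T|\log(u/u_*)|\le\tau\,\G|\wt u-\wt u_*|(y,s).
\]
The function $|\wt u-\wt u_*|$ is bounded in $L^1$ and pointwise by $C\langle y\rangle^{-2}$. Split its potential at $|y'|=|y|/2$ and use \eqref{G} on the outer part. This gives $\G|\wt u-\wt u_*|\le C\langle y\rangle^{-2/\alpha}$.
\end{proof}

\begin{lem}\label{stable}
There is $\e_0=\e_0(N)>0$ with the following property. Let $u,v$ be admissible on $[t_0,T)$, with $\wt v\le\Lambda$ there, and let $s_0=-\log\tau_0$. If
\[
(\|\wt u(s_0)\|_\infty+\Lambda)^{(N-2)/2}\int(u-v)_+(t_0)\le\e_0,
\]
then $u$ is regular and $\G(u-v)_+(t)\le\tau$ for all $t\ge t_0$.
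\end{lem}

\begin{proof}
Let $L=\|\wt u(s_0)\|_\infty+2^\alpha e^3\Lambda$ and $\tau_j=2^{-j}\tau_0$. Suppose $\wt u\le L$ at time $t_j$. Then $\wt u\le2^\alpha L$ on $[t_j,t_{j+1}]$. If $\e_0$ is small, \eqref{G} and the $L^1$ contraction give $\G(\wt u-\wt v)_+\le1$ on this interval. By \eqref{P1}, $\wt u\le2^\alpha e^3\Lambda\le L$ at time $t_{j+1}$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{convex}
Let $u,v,z$ be admissible. Suppose that $v$ vanishes at $T$, that $z$ is regular, and that
\[
\G(u_0-\lambda v_0-(1-\lambda)z_0)\le0
\]
for some $0\le\lambda<1$. Then $u$ is regular.
\end{lem}

\begin{proof}
First let $\lambda\le1/N$. Letting $t\to T$ in Lemma~\ref{pot}(iv) gives $\G u(T)\le0$, so $u$ vanishes at $T$. By Lemma~\ref{pot}(iv) and \eqref{Z},
\[
Z_u\le\lambda Z_v+(1-\lambda)Z_z.
\]
Put $q=(v-z)_+$, which is bounded in $L^1$. Since $z\le CB$, \eqref{P2} gives for $t\ge T/2$
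\[
e^{Z_u/\tau}\le2v^\lambda z^{1-\lambda}\le CB(1+q/B)^\lambda .
\]
Let $p=3N/4$, so that $4\lambda/3\le1/p$. By Lemma~\ref{harnack}(i) and \eqref{P3},
\[
u(T-\tau/4)\le CB(t)+CB(t)^{1-1/p}q(t)^{1/p}.
\]
Hence for some constant $C_1$ the function $(\wt u-C_1)_+$ is bounded in $L^p$ for large $s$. As $(\wt u-\wt u_*)_+$ is bounded in $L^1$, it is bounded in $L^p$ too. Since $p>N/2$, $u$ is regular by Lemma~\ref{harnack}(ii).

We may now replace $z$ by the regular solution with initial value $\frac1Nv_0+(1-\frac1N)z_0$ and repeat. After $j$ steps we find that $\lambda v_0+(1-\lambda)z_0$ gives a regular solution whenever $\lambda\le1-(1-1/N)^j$. So it does for every $\lambda<1$. The case $\lambda=0$, with this solution in place of $z$, finishes the proof.
\end{proof}

\begin{lem}\label{maximal}
An admissible solution is regular if and only if condition {\rm(d)} of Theorem~\ref{T1} holds.
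\end{lem}

\begin{proof}
If $u$ is regular, then by Lemma~\ref{stable} so is the solution with initial value $u_0+\e\eta$ for small $\e>0$. This gives (d).

Conversely assume (d), and let $z_0=u_0\mathbf 1_{\{|x|>R\}}$. As $R\to\infty$ we have $\int(z_0-u_*(0))_+\to0$, while $z_0\le\|u_0\|_\infty$. By Lemma~\ref{stable} we can fix $R$ so that $z$ is regular. Now $\G(v_0-u_0)\ge c\jx^{2-N}$ and $\G(u_0-z_0)\le C\jx^{2-N}$. Hence
\[
\G(u_0-\lambda v_0-(1-\lambda)z_0)=(1-\lambda)\G(u_0-z_0)-\lambda\G(v_0-u_0)\le0
\]
for $\lambda<1$ close to $1$, and Lemma~\ref{convex} applies.
\end{proof}

The next lemma gives the gap in the extinction rates.

\begin{lem}\label{gap}
Let $u$ be admissible. Suppose there is a constant $\Lambda$ such that for each $\e>0$ some admissible $v$ satisfies $\|u_0-v_0\|_1<\e$ and $v\le\Lambda B$ for $t$ near $T$. If $\liminf_{t\to T}\tau^{-a}\|u(t)\|_\infty<\infty$ for some $a>1$, then $u$ is regular.
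\end{lem}

\begin{proof}
Note that $u$ vanishes at $T$. Let $K=2^\alpha e^4\Lambda$ and
\[
m(t)=\int(u-KB)_+(t)\,dx.
\]
By the hypothesis and the $L^1$ contraction, $m(t)\to0$ as $t\to T$. We will show that $m(t)\le C_\kappa\tau^\kappa$ near $T$ for every $\kappa<1$.

Fix $v$ as in the hypothesis with $(2(N-2)(K+\Lambda))^{(N-2)/2}\e\le\e_0$. Let $t_0$ be close to $T$, and let $z$ be the solution starting from $\min(u,KB)(t_0)$ at time $t_0$. All constants below are independent of $t_0$. By Lemma~\ref{stable}, $z$ is regular and $\G(z-v)_+\le\tau$.

Put $q=u-z\ge0$, $m_0=m(t_0)=\int q$ and $P=\G q(t_0)$. By Lemma~\ref{pot}(ii), $\G q(t)\le P$. Hence $\G(u-v)_+\le P+\tau$. From \eqref{P1} and Lemma~\ref{harnack}(i) we get
\begin{equation}\label{g1}
cB\le z\le KB,\qquad u\le KB\,e^{P/\tau-1}\qquad\mbox{for }\tau\le\tau_0/2.
\end{equation}
We use the last inequality at $\tau=\tau_0/2$ together with the monotonicity of $u/t$. This gives
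\begin{equation}\label{g2}
u(t)\le CB(t_0)e^{2P/\tau_0}\qquad\mbox{for }\tau\le\tau_0/2.
\end{equation}
Let $0<\delta\le1/2$ and $\tau_1=\delta\tau_0$. By \eqref{Z}, \eqref{g1}, \eqref{g2} and \eqref{Bt},
\[
\G q(t_1)=\int_{t_1}^T\log(u/z)\le2\delta P+C\tau_0\,\delta|\log\delta|.
\]
The superharmonic function $\min(P/\tau_0,1)$ tends to zero at infinity, so it is the potential of a measure $\nu\ge0$. Comparing spherical means at infinity shows that $\nu(\R^N)\le m_0/\tau_0$. Moreover $\int P\,d\nu=\int q(t_0)\,\G\nu\le m_0$. Therefore
\[
\int_{\{P>\tau_0\}}q(t_1)\le\int q(t_1)\,\G\nu=\int\G q(t_1)\,d\nu\le C\delta|\log\delta|\,m_0 .
\]
By \eqref{g1}, the function $(u-KB)_+(t_1)$ is at most $q(t_1)$ and it vanishes outside $\{P>\tau_1\}$. By the weak type estimate for the Newtonian potential, this set has measure at most $C(m_0/\tau_1)^\alpha$. On $\{P\le\tau_0\}$ we have $u(t_1)\le C\tau_0^\alpha$ by \eqref{g2}. Hence
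\[
m(T-\delta\tau_0)\le C\delta|\log\delta|\,m_0+C\delta^{-\alpha}m_0^\alpha .
\]
Given $\kappa<1$, choose $\delta$ with $C\delta|\log\delta|\le\delta^\kappa/2$. Since $m_0\to0$ and $\alpha>1$, we get $m(T-\delta\tau_0)\le\delta^\kappa m(T-\tau_0)$ for all small $\tau_0$. Iteration gives $m(t)\le C_\kappa\tau^\kappa$.

We may assume $a<\alpha$. Choose $t_0\to T$ along a sequence on which $\|\wt u(s_0)\|_\infty\le C\tau_0^{a-\alpha}$. By \eqref{g1} and the monotonicity of $\|z(t)\|_\infty$ we have $\wt z\le C$ on $[t_0,T)$. Moreover
\[
(\|\wt u(s_0)\|_\infty+C)^{(N-2)/2}m_0\le C\tau_0^{\kappa-1+(a-1)(N-2)/2}\to0
\]
if $\kappa$ is close to $1$. So Lemma~\ref{stable} applies to $u$ and $z$, and $u$ is regular.
\end{proof}

To identify limits we use the following form of the argument of \cite{OR}.

\begin{lem}\label{order}
Let $v,z$ solve \eqref{req} on $\R^N\times J$, where $J$ is an unbounded open interval. Suppose $v\asymp z\asymp\wt B$ and that $d(s)=\int(v-z)_+\,dy$ is bounded. Then $d$ is nonincreasing. If $s_j\in J$ and $|s_j|\to\infty$, then along a subsequence $v(\cdot,s_j+\cdot)$ and $z(\cdot,s_j+\cdot)$ converge locally uniformly to solutions $v',z'$ of \eqref{req} on $\R^N\times\R$. Either $v'(\cdot,0)\le z'(\cdot,0)$ everywhere, or $v'(\cdot,0)>z'(\cdot,0)$ everywhere.
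\end{lem}

\begin{proof}
Compactness follows from interior estimates. Let $q=(v-z)_+$ and
\[
a=\int_0^1\frac{d\theta}{\theta v+(1-\theta)z}\le C\langle y\rangle^2.
\]
By the Kato inequality $\nu=\Delta(aq)+\frac1{N-2}\dv(yq)-q_s$ is a nonnegative measure. Testing with $\eta_R$ and letting $R\to\infty$ gives $\nu(\R^N\times(s,s'))=d(s)-d(s')$. So $d$ is nonincreasing and $\nu$ is finite, and the translates of $\nu$ tend locally to zero. Thus $(v'-z')_+$ is a distributional solution of a linear parabolic equation with smooth coefficients. It is therefore smooth, and the strong maximum principle gives the alternative.
\end{proof}

\section{The integrable case $(N=3)$}

In this section we prove Theorem~\ref{T1}. Here $\alpha=3$ and $y=\tau x$. For $n>0$ let $u^{(n)}$ be the solution with initial value $\min(U_0,n^2)\in X$, and put $u_*=u^{(1)}$. By uniqueness $u^{(n)}(x,t)=n^2u_*(nx,t)$. As $n\to\infty$ these solutions increase to a function $U$ which is homogeneous of degree $-2$. By Lemma~\ref{pot}(i) and \eqref{Mn},
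\[
\|U(t)-u^{(n)}(t)\|_1=M_1/n,\qquad M_1=\frac23\int_{S^2}A^{3/2}>0.
\]
Hence every admissible solution satisfies
\begin{equation}\label{mass}
\|U(t)-u(t)\|_1\le\|U_0-u_0\|_1,\qquad\int(U-u)(t)=M .
\end{equation}
By Lemma~\ref{exist}, $U\asymp|x|^{-2}$ on compact subintervals of $(0,T)$. So $U=w(\theta,t)/|x|^2$, $\theta=x/|x|$, where $w$ is a smooth positive solution of
\[
w_t=\Delta_{S^2}\log w-2,\qquad w(t)\to A\ \mbox{ in }L^1(S^2)\mbox{ as }t\to0.
\]
This solution is unique by the Kato inequality. The equation says that $wg_{S^2}$ is a Ricci flow, and its area is $8\pi\tau$.

By the theorem of R.S.~Hamilton \cite{Ha} and B.~Chow \cite{Ch}, the area-normalized Ricci flow of any smooth metric on $S^2$ converges smoothly to a metric of constant curvature. Conformal metrics of curvature one are M\"obius images of $g_{S^2}$. So there is $b$, $|b|<1$, such that
\begin{equation}\label{ricci}
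\frac{w(\theta,t)}{\tau}\to\frac{2(1-|b|^2)}{(1-b\cdot\theta)^2}\quad\mbox{in }C^2(S^2)\mbox{ as }t\to T.
\end{equation}
If $A$ is even, then $b=0$. If $A$ equals the right side of \eqref{ricci}, then $w=\tau A$, so every $b$ occurs. By \eqref{ricci}, $\wt U/V_{b,0}\to1$ uniformly, and for $t\ge T/2$
\begin{equation}\label{U}
U\asymp\tau|x|^{-2},\qquad|\partial_t\log U|\le C/\tau .
\end{equation}
In particular each $u^{(n)}$ vanishes at $T$, and \eqref{Z} gives in the limit
\begin{equation}\label{ZU}
Z_U-Z_{u_*}=\G(U-u_*).
\end{equation}

\begin{lem}\label{tight}
Let $u$ be admissible, and suppose that
\begin{equation}\label{third}
|\log(\wt u/\wt U)|\le C|y|^{-1/3}\qquad\forall y\ne0,\ t\ge T/2.
\end{equation}
Then $\lim_{R\to\infty}\limsup_{s\to\infty}\int_{|y|>R}|\wt U-\wt u|\,dy=0$.
\end{lem}

\begin{proof}
Let $\varrho(x)=|x|-b\cdot x\asymp|x|$ and $\kappa=(1-|b|^2)/20$. Since $\varrho\Delta\varrho-|\nabla\varrho|^2=1-|b|^2$ and $|\nabla\varrho|\le2$,
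\[
\Delta\varrho^\kappa=\kappa\varrho^{\kappa-2}(1-|b|^2+\kappa|\nabla\varrho|^2)\le\tfrac35\kappa V_{b,0}\,\varrho^\kappa .
\]
Put $q=|U-u|$ and $\ell=|\log(U/u)|$, so that $q_t\le\Delta\ell$ for $x\neq0$. By \eqref{ricci} and \eqref{third} there are $t_0$ and $R_0$ such that
\[
\ell\le\frac q{\min(u,U)}\le\frac{5q}{4\tau V_{b,0}(x)}\qquad\forall t\ge t_0,\ |y|\ge R_0 .
\]
For $t_0\le t\le t_1$ we use the test function
\[
\psi=\frac\zeta{1+\zeta},\qquad\zeta=\Big(\frac\tau{\tau_1}\Big)^{3\kappa/4}\Big(\frac{\tau_1\varrho(x)}R\Big)^\kappa=\Big(\frac{\tau_1}\tau\Big)^{\kappa/4}\Big(\frac{\varrho(y)}R\Big)^\kappa .
\]
It satisfies $|D^j\psi|\le C|x|^{-j}$ for $j\le2$. Cutoffs at the origin and at infinity can therefore be removed, by \eqref{third} and because $q\in L^1$. Using the concavity of $\zeta/(1+\zeta)$ we get
\[
\frac d{dt}\int q\psi\le\kappa\int\frac{\zeta}{(1+\zeta)^2}\Big(\frac35V_{b,0}(x)\ell-\frac{3q}{4\tau}\Big)dx\le\frac C{\tau R^\kappa}\Big(\frac{\tau_1}\tau\Big)^{\kappa/4}.
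\]
Indeed the integrand is nonpositive for $|y|\ge R_0$, and for $|y|<R_0$ we use \eqref{third} and the local integrability of $|y|^{-7/3}$. Integration gives
\[
\int q\psi(t_1)\le\int q\psi(t_0)+CR^{-\kappa}.
\]
The first term on the right tends to $0$ as $t_1\to T$ by dominated convergence. Since $\psi(t_1)\ge1/2$ where $\varrho(y)\ge R$, the lemma follows.
\end{proof}

\begin{lem}\label{ref}
The solution $u_*$ satisfies \eqref{H} and \eqref{third}.
\end{lem}

\begin{proof}
Let $t\ge T/2$, $q=U-u_*\ge0$, $\ell=\log(U/u_*)\ge0$ and $h=\G q=\int_t^T\ell$. We have $\int\wt q=M_1$ and $\wt q\le C|y|^{-2}$. As in Lemma~\ref{harnack}, this gives $h\le C\tau|y|^{-2/3}$ for $|y|\ge1$. By \eqref{U} and the monotonicity of $u_*/t$ we have $\ell_t\ge-C/\tau$. Hence $\delta\tau(\ell-C\delta)\le h$ for $0<\delta\le1/2$. Taking $\delta=|y|^{-1/3}/2$ proves \eqref{third} for $|y|\ge1$.

On $|y|=1$ we have $Z_{u_*}=Z_U-h\ge\tau(3\log\tau-C)$. Since $Z_{u_*}$ is superharmonic, this holds for $|y|\le1$ as well. By \eqref{P2} we conclude that $u_*\ge cB$, and \eqref{third} follows for all $y\ne0$.

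It remains to bound $u_*$ from above. By Lemma~\ref{tight} and $M_1>0$ there is $t_0$ such that
\begin{equation}\label{hc}
h\ge c\tau\qquad\forall t\ge t_0,\ |y|\le1.
\end{equation}
By \eqref{U}, $U/B_k\asymp1+k|y|^{-2}$ uniformly in $k$. Integrating in time,
\begin{equation}\label{ZUB}
Z_U-Z_{B_k}\le C_1\tau\ \mbox{ if }|y|^2\ge k,\qquad Z_U-Z_B\ge\tau\Big(2\log\frac1{|y|}-C\Big),
\end{equation}
with $C_1$ independent of $k$.

Let $Q_r=\{t_0\le t<T,\ |y|\le r\}$ and $0<\theta\le1$, and put
\[
\Xi=Z_{u_*}-(1-\theta)Z_U-\theta Z_{B_k}=\theta(Z_U-Z_{B_k})-h .
\]
This function is smooth, except that it tends to $-\infty$ at $x=0$ when $\theta<1$. At a point where $\Delta\Xi\le0$ we have $u_*\ge(1-\theta)U+\theta B_k$, and so $\Xi_t\le0$ by concavity. The maximum principle for $\Xi-\e t$ now shows that $\Xi\le0$ in $Q_r$, provided this holds on the parabolic boundary of $Q_r$. We apply this twice.

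First take $r=k=1$. On $|y|=1$ we have $Z_U-Z_B\le Ch$ by \eqref{hc} and \eqref{ZUB}. At $t=t_0$ we have $Z_U-Z_B\le h+C\le C'h$ by \eqref{xi} and \eqref{hc}. So for small $\theta$,
\[
h\ge\theta(Z_U-Z_B)\ge\theta\tau(2\log(1/|y|)-C)\quad\mbox{in }Q_1.
\]
Hence we can fix $r\le1$ with $h\ge C_1\tau$ in $Q_r$.

Now take $\theta=1$ and $k\le r^2$. By \eqref{ZUB}, $\Xi\le0$ in the part of $Q_r$ where $|y|^2\ge k$. At $t=t_0$ and $|y|^2<k$ we have $Z_{B_k}\ge\tau_0\log(1/k)-C$, while $Z_{u_*}\le C$. So $\Xi\le0$ there too if $k$ is small. Thus $Z_{u_*}\le Z_{B_k}$ in $Q_r$. Outside $Q_r$ we use $Z_{u_*}\le Z_U$. In both regions $Z_{u_*}\le\tau(\log B+C)$, and \eqref{P3} gives $u_*\le CB$ near $T$. With Lemma~\ref{exist} this proves \eqref{H}.
\end{proof}

\begin{lem}\label{conv3}
For $|b|<1$ and $M>0$ the profile $V_{b,M}$ exists and is unique. The profiles decrease in $M\ge0$, and $\|V_{b,M}-V_{b,M'}\|_1=|M-M'|$. If $u$ is regular, then $M>0$, $\wt u/V_{b,M}\to1$ uniformly, and
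\begin{equation}\label{L1}
\|(\wt U-\wt u)(s)-(V_{b,0}-V_{b,M})\|_1\to0\quad\mbox{as }s\to\infty .
\end{equation}
\end{lem}

\begin{proof}
For $M\in\R$ let $\Omega_M$ be the set of solutions $v\asymp\wt B$ of \eqref{req} on $\R^3\times\R$ such that
\[
\lim_{R\to\infty}\sup_s\int_{|y|>R}|V_{b,0}-v(s)|=0,\qquad\int(V_{b,0}-v(s))=M\quad\forall s.
\]
Let $v\in\Omega_M$ and $z\in\Omega_{M'}$ with $M\ge M'$. We apply Lemma~\ref{order} with $s_j\to-\infty$. By the uniform tail condition, $(v-z)(s_j)\to(v'-z')(0)$ in $L^1$. The limit has integral $M'-M\le0$, so the first alternative holds and $d(s_j)\to0$. Since $d$ is nonincreasing, $v\le z$. In particular $\Omega_M$ has at most one element. This element is stationary, because $\Omega_M$ is invariant under time translation.

Let $u$ be regular. By Lemmas~\ref{harnack} and~\ref{ref}, $u\asymp B$ and \eqref{third} holds. By \eqref{mass} and Lemma~\ref{tight}, every limit of translates $\wt u(\cdot,s_j+\cdot)$ with $s_j\to\infty$ belongs to $\Omega_M$. So $\Omega_M$ consists of one stationary solution $V_{b,M}$, and $\wt u\to V_{b,M}$ locally uniformly. Lemma~\ref{tight} gives \eqref{L1}. The bound \eqref{third} passes to the limit and gives $|\log(V_{b,M}/V_{b,0})|\le C|y|^{-1/3}$. Hence $\wt u/V_{b,M}\to1$ uniformly on $\R^3$.

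The solutions $u^{(n)}$ are regular and realize every $M>0$. So $V_{b,M}$ exists and $V_{b,M}\le V_{b,0}$. The ordering gives the formula for the distance. Finally, an element of $\Omega_M$ with $M\le0$ would lie above $V_{b,M'}$ for all $M'>0$, and hence above $V_{b,0}$. This is impossible, since $V_{b,0}$ is unbounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Existence and uniqueness follow from Lemmas~\ref{exist} and~\ref{class}.

Suppose $u$ does not vanish at $T$. Then $\int_{|x|<R}u(t)\ge c>0$ for some $R$ and all $t$ near $T$. So $\wt u$ has mass at least $c$ on balls which shrink to the origin, and it cannot converge in $L^1_{loc}$.

Suppose $u$ vanishes at $T$. By Lemma~\ref{convex} the solution $v_\lambda$ with initial value $\lambda u_0+(1-\lambda)u_*(0)$ is regular for $0\le\lambda<1$. Its parameter $M_\lambda=\lambda M+(1-\lambda)M_1$ is positive by Lemma~\ref{conv3}, so $M\ge0$. Moreover $\|\wt u-\wt v_\lambda\|_1\le C(1-\lambda)$ for all $s$. Letting $\lambda\to1$ in \eqref{L1} for $v_\lambda$, we get \eqref{L1} for $u$. This proves (1). When $A$ is constant, $\wt U=V_{0,0}$, and \eqref{L1} says that $\|\wt u-V_{0,M}\|_1\to0$.

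If (a) holds, then $u$ is regular, and (b) follows from Lemma~\ref{conv3}. Clearly (b) implies (a) and (c). By Lemma~\ref{maximal}, (d) is equivalent to regularity. Finally assume (c). Then $u$ vanishes at $T$. For $\lambda$ close to $1$ we have $\wt v_\lambda\le2V_{b,M_\lambda}\le2V_{b,M/2}$ for large $s$. So Lemma~\ref{gap} applies, and $u$ is regular.
\end{proof}

\section{The non-integrable case $(N\ge4)$}

For large $R$ the function $B_{k_0}(0)+g\mathbf 1_{\{|x|>R\}}$ belongs to $X$ and lies between $B_{2k_0}(0)$ and $B_{k_0/2}(0)$. Let $u_*$ be its solution. Lemma~\ref{exist} applies to every $B_k$, so Lemma~\ref{pot}(i) gives $B_{2k_0}\le u_*\le B_{k_0/2}$. Thus \eqref{H} holds.

\begin{lem}\label{conv4}
If $u$ is regular, then $\wt u/\wt B_{k_0}\to1$ uniformly on $\R^N$.
\end{lem}

\begin{proof}
Let $v'$ be a locally uniform limit of translates $\wt u(\cdot,s_j+\cdot)$, $s_j\to\infty$. For $k<k_0$ we have $B_k(0)-B_{k_0}(0)\asymp\jx^{-4}$, and so $(u_0-B_k(0))_+\in L^1$. By Lemma~\ref{pot}(i), $\int(\wt u-\wt B_k)_+$ is bounded in $s$. By the Fatou lemma, $(v'(0)-\wt B_k)_+\in L^1$ for every $k<k_0$.

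Lemma~\ref{order} shows that $v'(0)\le\wt B_k$ or $v'(0)>\wt B_k$. In the second case $\wt B_k-\wt B_{k'}$ would be integrable for $k<k'<k_0$, which is false for $N\ge4$. Hence $v'(0)\le\wt B_{k_0}$. The same argument for $(\wt B_k-\wt u)_+$ with $k>k_0$ gives $v'(0)\ge\wt B_{k_0}$.

So $\wt u\to\wt B_{k_0}$ locally uniformly. By Lemma~\ref{harnack}(iii) and the bounds on $u_*$, we have $\wt u/\wt B_{k_0}\to1$ as $|y|\to\infty$, uniformly for large $s$. The lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We repeat the proof of Theorem~\ref{T1} with Lemma~\ref{conv4} in place of Lemma~\ref{conv3}. All the solutions $\wt v_\lambda$ now converge in relative error to the same profile $\wt B_{k_0}$. Together with $\|\wt u-\wt v_\lambda\|_1\le C(1-\lambda)$ this gives the convergence in $L^1_{loc}$. It also gives the hypothesis of Lemma~\ref{gap} with a fixed $\Lambda$. The other steps are unchanged.
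\end{proof}

If $g=0$, then $\|\wt u-\wt B_{k_0}\|_1$ is bounded. So for $u_0\in\cE$ the convergence also holds in $L^1$ with any bounded weight that tends to zero at infinity. This includes the weight $\wt B^{(N-4)/2}$, $N\ge5$, used in \cite{HK}.

\section{The threshold}

We have shown that $\cB$ is the set of data with regular solutions. If $u_0\in\cE$, then \eqref{Z} at $(x,t)=(0,0)$ gives the necessary condition
\begin{equation}\label{nec}
\G(u_0-u_*(0))(0)=Z_u(0,0)-Z_{u_*}(0,0)\le T\log\|u_0\|_\infty+C,
\end{equation}
where $C$ does not depend on $u_0$.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
By Lemma~\ref{convex}, $\lambda\cE+(1-\lambda)\cB\subset\cB$ for $0\le\lambda<1$. Hence $\cB$ is convex and dense in $\cE$. We already know that $\cE$ is closed.

Let $\lambda_*=\sup\{\lambda\ge0:u_0+\lambda\varphi\in\cE\}$. Then $\lambda_*>0$ by Lemma~\ref{stable}. For the data $u_0+\lambda\varphi$, the left side of \eqref{nec} grows linearly in $\lambda$ and the right side grows logarithmically. So $\lambda_*<\infty$, and (iii) holds.

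Since $\cE$ is closed, $u_0+\lambda_*\varphi\in\cE$. Then (i) follows from criterion (d). At $\lambda=\lambda_*$ the rescaled solution converges in $L^1_{loc}$. It is not bounded, for otherwise Lemma~\ref{stable} would allow us to increase $\lambda_*$. If $N\ge4$, or if $N=3$ and $M>0$, then (c) fails. This means that
\[
(T-t)^{-a}\|u(t)\|_\infty\to\infty\quad\mbox{as }t\to T\qquad\forall a>1,
\]
and $a=\alpha$ gives (ii). If $N=3$ and $M=0$, then the limit $V_{b,0}$ is unbounded, which again gives (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
Let $u_0\le U_0$ and $L>\|u_0\|_\infty$, and put
\[
v_0=\max\big(u_0,\ \min(U_0,L)\mathbf 1_{\{|x|<1\}}\big)\in X.
\]
Then $u_0\le v_0\le U_0$ and $v_0\not\equiv u_0$. If $N=3$, then $\int(v-u^{(n)})_+\le M_1/n$, so $v\le U$. If $N\ge4$, then $\int(v-B_k)_+\le\int(v_0-B_k(0))_+$, which tends to $0$ as $k\to0$ by dominated convergence. So $v\le2(N-2)\tau|x|^{-2}$. In both cases $v$ vanishes at $T$, and (d) holds.

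For the second assertion let $u_0=(1+\e)\min(U_0,n^2)$ for $|x|<1$, and $u_0=u_*(0)$ elsewhere. Then $u_0\in X$ and $u_0\le(1+\e)U_0$. The mean of $U_0$ over the sphere $|x|=r$ is $2(N-2)Tr^{-2}$. By the Fatou lemma in the angular variable,
\[
\liminf_{n\to\infty}\frac{\G(u_0-u_*(0))(0)}{\log n}\ge2(1+\e)T .
\]
The right side of \eqref{nec} is at most $2T\log n+C$. Hence $u_0\notin\cE$ for large $n$.
\end{proof}

\end{document}
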